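\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\newtheorem{Intro}{Theorem}
\renewcommand{\theIntro}{\Alph{Intro}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\chern}{\operatorname{ch}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\Pic}{\operatorname{Pic}}
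\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[The optimal relative Bogomolov inequality]
{The optimal relative Bogomolov inequality \\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bogomolov's inequality, Frobenius morphism, semistable bundle, weak positivity}
\subjclass[2020]{Primary 14H60, 14G17; Secondary 14C20, 14D20}

\begin{abstract}
Let $f : X \to Y$ be a fibration in curves of genus $g \geq 2$ in characteristic
$p \geq 0$, and let $E$ be a vector bundle of rank $r$ on $X$ which is semistable on a
smooth fiber $X_y$. Moriwaki proved that
$\dis_{X/Y}(E) = f_*(2rc_2(E) - (r-1)c_1(E)^2)$ is weakly positive at $y$ if $p=0$ or if
$E_y$ is strongly semistable. We remove this assumption. We show that
$\dis_{X/Y}(E) + c(r)\kappa$ is weakly positive at $y$, where $\kappa = 12\lambda-\delta$
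and $c(r)$ is an explicit function of the $p$-adic digits of $r$. The constant is
optimal for every $p$ and $r$. For $t > c(r)$, the divisor $\dis_{X/Y}(E) + t\kappa$ is
even semi-ample at $y$. This also strengthens the theorem in characteristic zero, where
$c(r)=0$.
\end{abstract}

\maketitle

\section*{Introduction}

All varieties are defined over an algebraically closed field $k$ of characteristic
$p \geq 0$.

Let $f : X \to Y$ be a surjective projective morphism of quasi-projective varieties of
relative dimension one. For a vector bundle $E$ of rank $r$ on $X$, put
\[
\Delta(E) = 2rc_2(E) - (r-1)c_1(E)^2, \qquad \dis_{X/Y}(E) = f_*(\Delta(E) \cap [X]).
\]
Moriwaki's relative Bogomolov inequality \cite[Theorem~A]{Mo} says that, if $p=0$ and $Y$
is smooth, the semistability of $E$ on one good fiber $X_y$ forces $\dis_{X/Y}(E)$ to be
weakly positive at $y$. For $p>0$ he needs every Frobenius pull-back of $E_y$ to be
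semistable \cite[Corollary~7.4]{Mo}. The purpose of this paper is to find the exact form
of the inequality when $E_y$ is only semistable.

If $p > 0$, write $r = \sum_i r_i p^i$ with $0 \leq r_i < p$, and set
\[
v(r) = \frac{1}{12}\Bigl( r - \sum_{i \geq 0} \frac{r_i(p^2+1-r_i^2)}{p^{i+2}} \Bigr),
\qquad c(r) = r\,v(r).
\]
If $p = 0$, set $v(r) = c(r) = 0$. For $p>0$ we have
\[
c(r) = \frac{r^2(r^2-1)}{12p^2} \quad (r \leq p), \qquad
c(r) \leq \frac{r^2-1}{12} \quad (r \geq 1),
\]
with equality in the second formula when $r$ is a power of $p$.

Suppose that $Y$ is normal and that the generic fiber of $f$ is a smooth geometrically
connected curve of genus $g \geq 2$. The moduli map
$Y \dashrightarrow \overline{M}_g$ is defined in codimension one, and we write
$\kappa_{X/Y}$ for the pull-back of the ample class $\kappa = 12\lambda - \delta$. For a
family of semistable curves, $\kappa_{X/Y} = f_*(\omega_{X/Y}^2)$. Our main result is the
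following (cf.\ Theorem~\ref{thm:main}).

\begin{Intro}[$\ch(k) \geq 0$]
\label{intro:A}
Let $y$ be a point of $Y$. Assume that $f$ is flat over $y$, that $X_{\bar y}$ is a
semistable curve, and that $E$ is semistable on every component of the normalization of
$X_{\bar y}$.
\begin{enumerate}
\item $\dis_{X/Y}(E) + c(r)\kappa_{X/Y}$ is weakly positive at $y$.
\item If $X_{\bar y}$ is smooth, then $\dis_{X/Y}(E) + t\kappa_{X/Y}$ is semi-ample at $y$
for every rational number $t > c(r)$.
\end{enumerate}
\end{Intro}

Weak positivity produces sections only after an ample divisor of $Y$ has been added. By
(2), a small multiple of $\kappa_{X/Y}$ is enough, although this class need not be big.
Thus (2) goes beyond \cite[Theorem~A]{Mo} also when $p=0$. On the other hand, Moriwaki
allows any reduced Gorenstein fiber. Statement (1) is false in that generality
(Remark~\ref{rem:Gorenstein}).

The constant cannot be lowered for any $p$ and $r$
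(cf.\ Proposition~\ref{prop:extremal}).

\begin{Intro}[$\ch(k) > 0$]
\label{intro:B}
Let $f : X \to Y$ be a smooth family of curves of genus $g \geq 2$ over a smooth
projective curve, and let $r \geq 1$. After a finite base change, there is a vector bundle
$E$ of rank $r$ on $X$, semistable on every fiber, such that $c_1(E)$ is numerically
trivial and $\deg \Delta(E) = -c(r)\,\omega_{X/Y}^2$.
\end{Intro}

Such families with $\omega_{X/Y}^2 > 0$ exist for every $g \geq 3$, since $M_g$ then
contains complete curves. We do not claim optimality for $g=2$.

To compare with earlier work, let $X$ be a smooth projective surface with a semistable
fibration over a curve $Y$, and let $E$ be semistable on the generic fiber. Then
Theorem~\ref{intro:A} reads
\[
\Delta(E) \;\geq\; -c(r)\,\omega_{X/Y}^2 \;\geq\; -\frac{r^2-1}{12}\,\omega_{X/Y}^2 .
\]
Bogomolov inequalities with a correction term in positive characteristic are due to
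Shepherd-Barron \cite{SB} in rank two and to Langer \cite{La1}, \cite{La3} and Koseki
\cite{Ko} in general. For instance, Koseki's bound on a minimal surface of general type is
$\Delta(E) \geq -(5K_X^2 - \chi(\OO_X) + 2)r^2$, for any nef polarization. These
corrections involve absolute invariants of $X$ and give no information on base loci in a
higher dimensional base. Varieties of product type, for which no correction is needed, are
treated by H.~Sun \cite{Su}.

The constant comes from the following statement on a single curve
(cf.\ Theorem~\ref{thm:Frobenius}).

\begin{Intro}[$\ch(k) > 0$]
\label{intro:C}
Let $E$ be a semistable bundle of rank $r$ on a smooth projective curve of genus
$g \geq 2$. Let $s_j$ and $\mu_j$ be the ranks and slopes of the Harder--Narasimhan
factors of its $n$-th Frobenius pull-back. Then
\[
\sum_j s_j \bigl( p^{-n}\mu_j - \mu(E) \bigr)^2 \leq v(r)(2g-2)^2 .
\]
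If $p^n \geq r$, equality is attained on every curve.
\end{Intro}

For $n=1$ and $r \leq p$, the inequality follows from the maximality of the oper polygon,
proved by Joshi and Pauly \cite[Theorem~5.3.1]{JP}.

As an application, we find that the ample cone of a relative moduli space of bundles
depends on the $p$-adic expansion of the rank (cf.\ Corollary~\ref{cor:cone}).

\begin{Intro}[$\ch(k) \geq 0$]
\label{intro:D}
Let $f : X \to Y$ be a smooth family of curves of genus $g \geq 2$ over a smooth
projective curve. Let $M \to Y$ be the moduli space of semistable bundles of rank $r$ and
degree $0$ on the fibers of $f$. Let $\Theta$ be the class on $M$ induced by
$-f_*\chern_2$, and $F$ a fiber of $M \to Y$. Then $\Theta + tF$ is ample if and only if
$2t > v(r)\,\omega_{X/Y}^2$.
\end{Intro}

Moriwaki's proof uses symmetric powers, which do not preserve semistability when $p>0$, so
we take another route. In \S\ref{sec:Frobenius} we prove Theorem~\ref{intro:C} by means of
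Steinberg's tensor product theorem for $\SL_2$. In \S\ref{sec:surface} we deduce a
numerical inequality on fibred surfaces whose generic fiber may be nodal. This gives a nef
divisor on a compact moduli space of sheaves, and hence sections (\S\ref{sec:moduli}). The
nodes contribute error terms, which we remove in \S\ref{sec:proof} by passing to
admissible coverings. The extremal bundles are constructed in the appendix.

\section{Semi-ampleness and elementary properties of the constant}

Let $T$ be a normal quasi-projective variety, $S$ a finite subset of $T$, and
$D \in \Cl(T)_{\QQ}$ a Weil divisor class. We call $D$ {\em semi-ample at $S$} if it is
represented by an effective $\QQ$-divisor whose support misses $S$. We call $D$
{\em weakly positive at $S$} if $D + A$ is semi-ample at $S$ for every ample $\QQ$-Cartier
divisor $A$. For $\QQ$-Cartier divisors these are the notions of \cite[\S1]{Mo}.

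Semi-ampleness at $S$ is not affected by deleting a closed subset of codimension at least
two that misses $S$. If $\nu : T \to Y$ is a finite surjective morphism of normal
varieties and $D$ is semi-ample (resp.\ weakly positive) at $\nu^{-1}(y)$, then so is
$\nu_*D$ at $y$.

\begin{Lemma}[$\ch(k) > 0$]
\label{lem:v}
Put $u(b) = b(b^2-1)/(12p^2)$ for $0 \leq b \leq p$.
\begin{enumerate}
\item $v(pa+b) = a\,u(p) + u(b) + v(a)/p$ for $a \geq 0$ and $0 \leq b < p$.
\item $v(r+s) \geq v(r) + v(s)$, and $0 \leq v(r) \leq (r^2-1)/(12r)$ for $r \geq 1$.
\item If $r = b_1 \cdots b_n$ with $1 \leq b_i \leq p$, then
$r \sum_{i=1}^n (b_i^2-1)/(12p^{2i}) \leq v(r)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) is a direct calculation, and it shows that $v \geq 0$.

(2) Extend $u$ by $u(pa+b) = a\,u(p) + u(b)$. Since $u$ is convex on $[0,p]$ and
$u(0)=0$, the extended function is superadditive. As $v(r) = u(r) + v([r/p])/p$, so is
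$v$, by induction. For $1 \leq b < p$ we have $b(p^2+1-b^2) \geq p^2$. Hence the leading
digit of $r$ contributes at least $1/r$ to the sum in the definition of $v(r)$, which
gives the upper bound.

(3) Put $b = b_1$ and $a = r/b$. By induction on $n$, the left hand side is at most
$a\,u(b) + b\,v(a)/p^2$. This equals $v(r)$ if $b = p$ or $a = 1$. Otherwise we use
$u(2b) \geq u(b+1) + u(b-1) = 2u(b) + b/(2p^2)$ and obtain
\[
v(r) \geq u(ab) \geq a\,u(b) + \Bigl[\frac a2\Bigr]\frac{b}{2p^2}
\geq a\,u(b) + \frac{ab}{12p^2} \geq a\,u(b) + \frac{b\,v(a)}{p^2}. \qedhere
\]
\end{proof}

\section{Frobenius pull-backs of semistable bundles}
\label{sec:Frobenius}

In this section $p>0$ and $q = p^n$.

Let $K$ be a field of characteristic $p$. By a {\em graded module} we mean a finite
dimensional graded $K$-vector space $N = \bigoplus_{i \in \ZZ} N^i$ with operators
$\theta_j$ of degree $-j$ ($j \geq 0$) such that
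\[
\theta_0 = 1, \qquad \theta_i\theta_j = \binom{i+j}{i}\theta_{i+j}, \qquad
\theta_j = 0 \quad (j \geq q).
\]
Its {\em mean} is $m(N) = \sum_i i \dim N^i/\dim N$. We call $N$ {\em semistable} if
$m(N') \leq m(N)$ for all non-zero graded submodules $N'$. As usual, every graded module
has a Harder--Narasimhan filtration, and semistability is preserved by extension of $K$.

The next proof uses the correspondence between chains and homogeneous bundles on $\PP^1$,
which is familiar in characteristic zero (cf.\ \cite{AG}).

\begin{Lemma}
\label{lem:SL2}
If $N$ is semistable of mean $m$, then
$\sum_i (i-m)^2 \dim N^i \leq q^2 v(\dim N)$.
\end{Lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $B \subset \SL_2$ be the group of
lower triangular matrices. Let $\operatorname{diag}(s,s^{-1})$ act on $N^i$ by $s^{2i}$,
and the unipotent matrix with lower entry $x$ by $\sum_j x^j\theta_j$. This makes $N$ a
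$B$-module, whose submodules are the graded submodules. The associated homogeneous bundle
on $\SL_2/B = \PP^1$ has slope $2m$. Its maximal destabilizing subbundle is homogeneous,
so it comes from a submodule. Hence the bundle is semistable, that is, a direct sum of
copies of $\OO(2m)$. After a twist by the character of weight $-2m$ it is trivial, and
evaluation identifies its space of sections with its fiber. Thus $N$, with the weight
$2(i-m)$ on $N^i$, is the restriction of an $\SL_2$-module.

Let $L(\lambda)$ be a composition factor, where $\lambda = \sum \lambda_j p^j$ with
$0 \leq \lambda_j < p$. By Steinberg's theorem \cite[II.3.17]{Ja}, $L(\lambda)$ is the
tensor product over $j$ of the $j$-th Frobenius twists of
$\operatorname{Sym}^{\lambda_j}(K^2)$. If $\lambda_j \neq 0$, then $\theta_{p^j}$ does not
kill the highest weight vector. Therefore $\lambda_j = 0$ for $j \geq n$. Put
$b_i = \lambda_{n-i}+1$. Then $\dim L(\lambda) = b_1 \cdots b_n$, and the halves of the
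weights of $L(\lambda)$ have mean square $q^2\sum_{i=1}^n (b_i^2-1)/(12p^{2i})$. Now apply
(3) and (2) of Lemma~\ref{lem:v}.
\end{proof}

Let $h : S \to Y$ be a surjective morphism from a smooth projective surface to a smooth
curve, and $W$ a nef $\QQ$-divisor on $S$. Slopes are taken with respect to $W$. Let
$S^{\circ}$ be a dense open set on which $h$ is smooth, such that $W \cdot \Gamma = 0$ for
all curves $\Gamma \subset S \setminus S^{\circ}$. Let $\phi$ be the $n$-th relative
Frobenius morphism of $S^{\circ}$ over $Y$.

\begin{Theorem}
\label{thm:Frobenius}
Let $V$ be a vector bundle of rank $r$ on $S$ with $V|_{S^{\circ}} = \phi^*G$ for a vector
bundle $G$. Assume that $\mu(V') \leq \mu(V)$ for every non-zero subsheaf $V'$ which is
generically the pull-back of a subsheaf of $G$. Let $s_j$ and $\mu_j$ be the ranks and
slopes of the Harder--Narasimhan factors of $V$. If
$d \geq \max\{0, \omega_{S/Y} \cdot W\}$, then
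\[
\sum_j s_j(\mu_j - \mu(V))^2 \leq q^2 d^2 v(r).
\]
\end{Theorem}

\begin{proof}
We may assume $d>0$. Put $K = k(S)$. We identify subspaces of $V_K$ with saturated
subsheaves of $V$, so that subquotients of $V_K$ are torsion free sheaves. For such a sheaf
$U$, put $\deg_0 U = c_1(U) \cdot W - \mu(V)\rk U$. Let $U^{\geq a}$ be the largest step
of its Harder--Narasimhan filtration whose factors have slopes at least $\mu(V)+a$. Since
$W$ vanishes on the curves outside $S^{\circ}$,
\begin{equation}
\label{eq:Hom}
\operatorname{Hom}_{S^{\circ}}(U_1, U_2 \otimes \omega_{S/Y}^{j}) = 0
\quad\text{if } j \geq 0 \text{ and } \mu_{\min}(U_1) > \mu_{\max}(U_2) + jd.
\end{equation}

The relative differential operators of order less than $q$ act on $\phi^*G$. Choose a
separating variable of $K/k(Y)$, and let $\partial^{[j]}$ ($0 \leq j < q$) be its Hasse
derivatives. They span the ring of all endomorphisms of $K$ over $k(Y)K^q$. Hence a
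subspace $U \subset V_K$ stable under them comes from $G$, and satisfies
$\deg_0 U \leq 0$.

Consider decreasing filtrations $(V^i)_{i \in \ZZ}$ with $V^i = V_K$ for $i \ll 0$ and
$V^i=0$ for $i \gg 0$. Call such a filtration {\em transversal} if
$\partial^{[j]}V^i \subset V^{i-j}$ for all $i$ and all $j<q$. Its {\em degree} is
$\sum_i \deg_0 V^i$.

\begin{Claim}
\label{claim:transversal}
A transversal filtration has degree at most $q^2 d\,v(r)$.
\end{Claim}

If $V^i = V^{i-q+1}$, then $V^i$ is stable under all $\partial^{[j]}$, so that
$\deg_0 V^i \leq 0$. There are at most $rq$ other indices $i$. Thus the degrees of
transversal filtrations are bounded above. They lie in a discrete set, so we may assume
that the degree of $(V^i)$ is maximal.

The $\partial^{[j]}$ induce $K$-linear operators $\theta_j$ which make
$\gr V = \bigoplus V^i/V^{i+1}$ a graded module. Let $N$ be a graded submodule, and let
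$\widetilde V^{i+1}$ be the inverse image of $N^i$ in $V^i$. (This is Simpson's
modification \cite{Si2}.) Then $(\widetilde V^i)$ is transversal, and its degree exceeds
that of $(V^i)$ by $\deg_0 N = \sum_i \deg_0 N^i$. Hence
\begin{equation}
\label{eq:sub}
\deg_0 N \leq 0 \quad\text{for every graded submodule } N \subset \gr V.
\end{equation}

Let $0 = M_0 \subset \dots \subset M_l = \gr V$ be the Harder--Narasimhan filtration of the
graded module $\gr V$, with means $m_1 > \dots > m_l$. Let $N$ be one of its factors, of
mean $m$. The symbols of the operators of order $j$ give homomorphisms
$N^i \to N^{i-j} \otimes \omega_{S/Y}^j$ over $S^{\circ}$. By \eqref{eq:Hom}, the subspace
$\bigoplus_i (N^i)^{\geq a+id}$ is therefore a graded submodule of $N$ for every real $a$.
Since $N$ is semistable,
\[
\sum_i (i-m) \rk\,(N^i)^{\geq a+id} \leq 0.
\]
For $a_0 \ll 0$, the integral of $\rk\,(N^i)^{\geq a+id}$ over $a \geq a_0$ is
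$\deg_0 N^i - (a_0+id)\rk N^i$. Integrating, and using $\sum_i (i-m)\rk N^i = 0$ and
Lemma~\ref{lem:SL2}, we get
\[
\sum_i (i-m)\deg_0 N^i \leq d\sum_i (i-m)^2 \rk N^i \leq q^2 d\,v(\rk N).
\]
We sum over the factors. As $\deg_0 M_l = 0$ and $v$ is superadditive,
\[
\sum_i \deg_0 V^i = \sum_i i\deg_0 (V^i/V^{i+1})
\leq q^2 d\,v(r) + \sum_{j<l}(m_j - m_{j+1})\deg_0 M_j .
\]
The claim now follows from \eqref{eq:sub}.

\medskip
For $0 \leq s < 1$, put $V^i = V^{\geq (i+s)d}$. This filtration is transversal. Indeed,
suppose that operators of each order $j'<j$ send $V^i$ into $V^{i-j'}$. Then those of
order $j$ induce a linear map $V^i \to (V/V^{i-j}) \otimes \omega_{S/Y}^j$ over
$S^{\circ}$, which vanishes by \eqref{eq:Hom}. The average over $s$ of the degrees of these
filtrations is
\[
\frac1d \int_{-\infty}^{\infty} \deg_0 V^{\geq a}\,da
= \frac1d \sum_j s_j(\mu_j-\mu(V))^2 .
\]
Thus Claim~\ref{claim:transversal} gives the theorem.
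\end{proof}

The inequality of Theorem~\ref{intro:C} is the case where $S$ is a product and $W$ is a
fiber.

\section{Bogomolov's inequality on nodal fibred surfaces}
\label{sec:surface}

Let $h : \CC \to T$ be a flat projective family of connected nodal curves over a normal
variety. Put $\omega = \omega_{\CC/T}$, $\lambda = c_1(Rh_*\OO_{\CC})$ and
$\kappa = h_*(\omega^2)$. For a coherent sheaf $\EE$ on $\CC$, the class
$c_1(Rh_*(\EE \otimes L)) \in \Cl(T)_{\QQ}$ is a polynomial of degree at most two in the
line bundle $L$, by Riemann--Roch \cite[Theorem~18.3]{Fu} over the smooth locus of $T$.
Hence it makes sense for $\QQ$-line bundles $L$, as do Euler characteristics.

Fix an $h$-ample $\QQ$-line bundle $H$. If $\EE$ is flat over $T$ and has rank $r$ on every
component of $\CC$, we define
\[
\Theta(\EE) = -c_1\bigl(Rh_*(\EE \otimes H^{-1})\bigr) + r(\lambda - \kappa/8).
\]
If $\CC$ and $T$ are smooth and $\EE$ is locally free, Grothendieck--Riemann--Roch gives
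\begin{equation}
\label{eq:GRR}
\Theta(\EE) = -h_*\chern_2(\EE \otimes H^{-1} \otimes \omega^{-1/2})
= \frac{\dis_{\CC/T}(\EE)}{2r} - \frac r2\,h_*(\xi^2),
\end{equation}
where $\xi = c_1(\EE)/r - H - \omega/2$. This formula does not use the ampleness of $H$.

A sheaf $\EE$ on a fiber of $h$ is called {\em balanced} if
$\chi(\EE \otimes H^{-1}) = 0$ and $\chi(\FF \otimes H^{-1}) \leq 0$ for all subsheaves
$\FF$. Given the first condition, the second is semistability with respect to $H$ in the
sense of Simpson. In particular it is preserved by extension of the base field.

\begin{Lemma}[$\ch(k) \geq 0$]
\label{lem:balanced}
Let $E$ be a vector bundle on a geometric fiber of $h$. If $E$ is semistable of slope
$\deg(H+\omega/2)|_{C_i}$ on each component $C_i$ of the normalization, then $E$ is
balanced.
\end{Lemma}

\begin{proof}
Let $\FF \subset E$, and let $F_i \subset E|_{C_i}$ be the subbundle that it generates
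generically. Put $s_i = \rk F_i$, and let $n_i$ be the number of points of $C_i$ over
nodes. Semistability gives $\chi(F_i \otimes H^{-1}) \leq s_in_i/2$. The sheaf $\FF$ lies
in the kernel of the difference map from $\bigoplus F_i$ to the fibers of $E$ at the nodes.
At a node joining $C_i$ and $C_j$, the image of this map has dimension at least
$(s_i+s_j)/2$. Thus $\chi(\FF \otimes H^{-1}) \leq 0$, with equality for $\FF = E$.
\end{proof}

The scheme of nodes of $h$ is finite and unramified over $T$. It carries the line bundle
$\Psi$, the tensor product of the cotangent lines of the two branches. If $T$ is a smooth
projective curve, we write $\psi(\CC/T)$ for the degree of $\Psi$ on the one-dimensional
part of this scheme.

\begin{Theorem}[$\ch(k) \geq 0$]
\label{thm:surface}
Let $T$ be a smooth projective curve. Let $D$ be an effective $\QQ$-divisor on $\CC$ which
is finite over $T$ and misses the nodes, and assume that $W = \omega + D$ is nef and
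$h$-ample. Let $\EE$ be a $T$-flat sheaf of rank $r$ on every component of $\CC$, which is
balanced on the generic fiber. Then
\[
\deg\Theta(\EE) \geq -\frac{v(r)}{2}\,W^2 - \frac r8\,\psi(\CC/T).
\]
\end{Theorem}

We will use the following result of Koseki \cite[Theorem~1.1]{Ko}. For a smooth projective
surface $S$ there is a constant $C \geq 0$, depending only on the birational class of $S$,
such that $\Delta(V) \geq -C(\rk V)^2$ for every torsion free sheaf $V$ which is slope
semistable with respect to a numerically non-trivial nef divisor. In characteristic zero we
can take $C=0$, by Bogomolov's instability theorem \cite[Theorem~7.3.3]{HL}. The change of
polarization in the proof below is modelled on \cite[Proposition~6.2]{La3}.

\begin{proof}
Under a finite base change, both sides are multiplied by its degree. So we may assume that
the normalization of $\CC$ is a disjoint union of nodal families $X_i \to T$ with smooth
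geometrically connected generic fibers, and that $\CC$ is obtained by gluing disjoint
sections in pairs. The degree of $W$ on each double curve is zero. Put
\[
a_i = (W|_{X_i})^2, \qquad
b_i = \deg\lambda(X_i/T) - \omega_{X_i/T}^2/8 .
\]
Since $W|_{X_i} - \omega_{X_i/T}$ is effective, $a_i \geq W \cdot \omega_{X_i/T}$. We have
$\deg\lambda = \sum \deg\lambda(X_i/T)$ and, by adjunction,
$\omega^2 = \sum \omega_{X_i/T}^2 + \psi(\CC/T)$. Thus we must show that
\begin{equation}
\label{eq:goal}
\deg Rh_*(\EE \otimes H^{-1}) \leq \sum_i \bigl(v(r)a_i/2 + rb_i\bigr).
\end{equation}

If $p>0$, let $q=p^n$, and let $h' : \CC' \to T$ and $X_i'$ be the base changes by the
$n$-th Frobenius morphism of $T$. If $p=0$, put $q=1$ and $\CC' = \CC$. We keep the letters
$H$ and $W$ for the pull-backs. For a coherent sheaf $\FF$ on $\CC'$ with generic fiber
$\FF_{\eta}$, define $\chi(\FF)$, $\rho(\FF)$, $\ell(\FF)$ and $w(\FF)$ by
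\begin{align*}
\chi(\FF_{\eta} \otimes H^{-1} \otimes W^s) &= \chi(\FF) + \rho(\FF)s, \\
\deg Rh'_*(\FF \otimes H^{-1} \otimes W^s) &= \ell(\FF) + w(\FF)s + O(s^2).
\end{align*}
These functions are additive and take values in a discrete subgroup of $\QQ$. If
$\dim\FF \leq 1$, then $w(\FF) = W \cdot [\FF] \geq 0$. Since $W$ is nef, $w$ is bounded
above on the subsheaves of a given sheaf. Twisting $H^{-1}$ by $t$ times a fiber changes
$(\ell,w)$ into $(\ell + t\chi, w + t\rho)$. It therefore preserves
\[
Q(\FF) = \ell(\FF) - \chi(\FF)w(\FF)/\rho(\FF).
\]
Let $C$ be a constant as above for all the birational classes of the $X_i$. It does not
depend on $q$.

\begin{Claim}
\label{claim:wall}
Let $\FF$ be a pure two-dimensional sheaf on $\CC'$, of rank $s_i$ on $X_i'$. Suppose that
$\FF$ is semistable for the slope $\mu_{\tau} = (\chi + \tau w)/\rho$ for some
$\tau \geq 0$. Then
\[
Q(\FF) \leq \sum_i \Bigl( q\bigl(v(s_i)a_i/2 + s_ib_i\bigr) + \frac{Cs_i}{2q} \Bigr).
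\]
\end{Claim}

We use induction on $\sum s_i$. First suppose that some saturated subsheaf has a larger
value of $w/\rho$ than $\FF$. Each such subsheaf has the same $\mu_{\tau'}$-slope as $\FF$
for a unique $\tau' \geq \tau$. By discreteness and the boundedness of $w$, there is a
smallest such $\tau'$, attained by $\FF_1$, say. Then $\FF$, $\FF_1$ and
$\FF_2 = \FF/\FF_1$ are $\mu_{\tau'}$-semistable of the same slope. With the obvious
notation,
\[
Q(\FF) - Q(\FF_1) - Q(\FF_2) = \frac{\rho_1\rho_2}{\rho_1+\rho_2}
\Bigl(\frac{\chi_1}{\rho_1} - \frac{\chi_2}{\rho_2}\Bigr)
\Bigl(\frac{w_1}{\rho_1} - \frac{w_2}{\rho_2}\Bigr) \leq 0,
\]
because the first bracket is $-\tau'$ times the second. In this case the claim follows by
induction and the superadditivity of $v$.

In the remaining case, after a twist by a rational multiple of a fiber, we have $w(\FF)=0$
and $w \leq 0$ on all subsheaves. Then $Q(\FF) = \ell(\FF)$. Let $\nu$ be the normalization
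of $\CC'$, and $\widetilde\FF$ the quotient of $\nu^*\FF$ by its torsion. The cokernel
$\mathcal R$ of $\FF \hookrightarrow \nu_*\widetilde\FF$ is killed by the conductor, so it
is a sheaf on the double curves. Choose one of the two sections over each double curve. The
restriction of $\widetilde\FF$ to the chosen sections surjects onto $\mathcal R$, because
\'etale locally $\FF$ surjects onto the part of $\widetilde\FF$ on the other branch. Let
$\bigoplus F_i$ be the kernel of the resulting surjection
$\widetilde\FF \to \mathcal R$, where $F_i$ is torsion free on $X_i'$. Then
$\bigoplus \nu_*F_i$ and $\FF$ have the same class in the Grothendieck group. Since $w$
vanishes on subsheaves of $\mathcal R$, every $U \subset F_i$ satisfies
$w(\nu_*U) = w(\nu_*U \cap \FF) \leq 0$. It follows that $w(\nu_*F_i) = 0$ for all $i$.

Fix $i$ with $s_i>0$. Let $\pi : S' \to X_i'$ be the minimal resolution, and put
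$G = (\pi^*F_i)^{**}$. As the singularities are rational, $R^1\pi_*G = 0$. Moreover $F_i$
has finite colength in $\pi_*G$. Hence $G$ is $W$-semistable, and the class $\xi$ of
\eqref{eq:GRR} for $G$ satisfies $s_i\,\xi \cdot W = w(\nu_*F_i) = 0$. By the Hodge index
theorem $\xi^2 \leq 0$, so that
\begin{equation}
\label{eq:ell}
\ell(\nu_*F_i) \leq \ell(\nu_*\pi_*G) \leq -\frac{\Delta(G)}{2s_i} + qs_ib_i .
\end{equation}
If $p=0$, then $\Delta(G) \geq 0$ and we are done. If $p>0$, choose a resolution
$S \to X_i$, isomorphic over the smooth locus $S^{\circ}$ of $X_i \to T$, on which the
relative Frobenius morphism $X_i \to X_i'$ lifts to $\phi : S \to S'$. Then $\phi$ has
degree $q$ and $\phi^*W \equiv qW$. Theorem~\ref{thm:Frobenius} applies to $V = \phi^*G$
with $d = a_i$. Let $V_j$ be the Harder--Narasimhan factors of $V$, and put
$\xi_j = c_1(V_j)/\rk V_j - c_1(V)/s_i$. If $a_i>0$, then
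$\xi_j^2 \leq (\xi_j \cdot W)^2/a_i$. If $a_i = 0$, then $V$ is semistable by
Theorem~\ref{thm:Frobenius}. In both cases
\[
\frac{q\,\Delta(G)}{s_i} = \frac{\Delta(V)}{s_i}
= \sum_j \frac{\Delta(V_j)}{\rk V_j} - \sum_j (\rk V_j)\,\xi_j^2
\geq -Cs_i - q^2v(s_i)a_i .
\]
We insert this in \eqref{eq:ell} and sum over $i$. This proves the claim.

\medskip
The pull-back $\EE'$ of $\EE$ to $\CC'$ is pure and $\mu_0$-semistable, with
$\chi(\EE')=0$. Thus $Q(\EE')$ is $q$ times the left hand side of \eqref{eq:goal}. Dividing
Claim~\ref{claim:wall} by $q$, and letting $n \to \infty$ if $p>0$, we obtain
\eqref{eq:goal}.
\end{proof}

\section{A nef divisor on the moduli space of semistable sheaves}
\label{sec:moduli}

Let $Z$ be a normal projective variety, $h : \CC \to Z$ a family of nodal curves with
smooth generic fiber, and $H$ an $h$-ample $\QQ$-line bundle. Choose a relatively very
ample line bundle $\OO(1)$ of class $aH$. A balanced sheaf of rank $r$ has Hilbert
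polynomial $P(j) = r(aj+1)\deg H$, where the degree is taken on a fiber.

We recall Simpson's construction (\cite[\S1]{Si1}, \cite[Theorem~4.3.3]{HL}; see
\cite{La2} for arbitrary characteristic). Take $l \gg m \gg 0$. In the relative Quot scheme
of $\OO(-m)^{\oplus P(m)}$, consider the balanced quotients $\EE$ with Hilbert polynomial
$P$ which live on smooth fibers and satisfy $k^{P(m)} \simeq H^0(\EE(m))$. Let $R$ be the
closure of this set, with the reduced structure. Every sheaf parametrized by $R$ has rank
$r$ on all components of its fiber. The group $\SL_{P(m)}$ acts on $R$ and on the
relatively ample line bundle $\mathcal L = \det h_*\EE(l)$. The semistable points of $R$
are exactly those for which $\EE$ is balanced and $k^{P(m)} \simeq H^0(\EE(m))$. The
quotient $M$ is the relative Proj over $Z$ of the algebra of invariant sections of the
powers of $\mathcal L$.

For a flat family $\EE$ of such sheaves over a normal base, the $\QQ$-line bundle
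$\OO_M(1)$ pulls back to
\begin{equation}
\label{eq:GIT}
c_1(h_*\EE(l)) - \frac{P(l)}{P(m)}\,c_1(h_*\EE(m)).
\end{equation}
Write $c_1(Rh_*(\EE \otimes H^{s-1})) = \ell_0 + \ell_1s + (r/2)h_*(H^2)s^2$, and
substitute $s = al+1$ and $s = am+1$. The term $\ell_1$ cancels. Hence \eqref{eq:GIT} is
$(P(l)/P(m)-1)\Theta(\EE)$ plus a fixed class from $Z$. We conclude that $M$ carries a
$\QQ$-line bundle $\Theta$, ample over $Z$, which pulls back to $\Theta(\EE)$.

\begin{Proposition}[$\ch(k) \geq 0$]
\label{prop:sections}
Let $\alpha \in \Pic(Z)_{\QQ}$. Assume that $\deg(\Theta(\FF) + \alpha) \geq 0$ for every
smooth projective curve over $Z$ and every flat family $\FF$ over it of balanced sheaves
of rank $r$ on all components.
\begin{enumerate}
\item $\Theta + \alpha$ is nef on $M$.
\item Let $T$ be a normal quasi-projective variety over $Z$ such that $\CC_T \to T$ is
generically smooth. Let $\EE$ be a $T$-flat sheaf of rank $r$ on $\CC_T$ which is balanced
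over a non-empty finite set $S$ of closed points. Then $\Theta(\EE) + \alpha + A$ is
semi-ample at $S$ for every ample $\QQ$-divisor $A$ on $Z$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The generic point of a curve in $M$ lifts to a semistable point of $R$ after a finite
extension. By Langton's theorem \cite[Theorem~2.B.1]{HL}, the corresponding sheaf extends
to a flat family of balanced sheaves over a smooth projective curve covering the given one.
The assumption applies to this family.

(2) Choose $m$ so large that all fibers of $\EE$, balanced or not, are $m$-regular. The
generic fiber of $\EE$ is balanced. Therefore the frame bundle of $h_*\EE(m)$ maps
equivariantly to $R$, and the points over $S$ map to semistable points. By (1) and the
relative ampleness of $\Theta$, the class $\Theta + \alpha + A$ is ample on $M$. So a large
and divisible multiple of it has a section which vanishes at none of the images of $S$. By
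the definition of $M$, this is an invariant section, over the whole of $R$, of a power of
$\mathcal L$ twisted by a line bundle from $Z$. Its pull-back to the frame bundle descends,
by \eqref{eq:GIT}, to a section of a multiple of $\Theta(\EE) + \alpha + A$ on $T$. This
section does not vanish at any point of $S$.
\end{proof}

\begin{Corollary}[$\ch(k) \geq 0$]
\label{cor:cone}
In the situation of Theorem~\textup{\ref{intro:D}}, put $t_0 = v(r)\,\omega_{X/Y}^2/2$.
Then $\Theta + tF$ is nef if and only if $t \geq t_0$, and ample if and only if $t > t_0$.
\end{Corollary}

\begin{proof}
Take $H = \omega/2$. A bundle $E$ on a fiber is semistable of degree $0$ if and only if
$E \otimes \omega$ is balanced, and $\Theta(E \otimes \omega) = -f_*\chern_2(E)$ in
families. Since $\omega$ is nef \cite[Theorem~0.4]{Ke}, Theorem~\ref{thm:surface} applies
with $W = \omega$ and $\psi = 0$. Hence $\Theta + t_0F$ is nef, and $\Theta + tF$ is ample
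for $t > t_0$. The bundle of Theorem~\ref{intro:B}, or the trivial bundle if $p=0$, gives
a curve in $M$ which dominates $Y$ and on which $\Theta + t_0F$ has degree zero.
\end{proof}

\section{Proof of the relative inequality}
\label{sec:proof}

For $n \geq 0$, let $\MM$ be the stack of nodal curves of genus $g$ with $n$ smooth
points, not necessarily distinct, which are stable for the weights $(1/n,\dots,1/n)$. For
$n=0$ it is the stack of stable curves. It is an irreducible smooth proper Deligne--Mumford
stack with a projective coarse space $\overline M$ \cite[Theorem~2.1]{Ha}. We identify
$\QQ$-line bundles on $\MM$ and on $\overline M$.

Let $h : \CC \to \MM$ be the universal curve, and $\Sigma = \sigma_1 + \dots + \sigma_n$
the sum of its sections. As the total weight is at most one, the fibers are semistable
curves. So $\omega$ is pulled back from the universal stable curve, and is nef
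\cite[Theorem~0.4]{Ke}. The class $\omega + \sigma_i$ is trivial on $\sigma_i$, hence nef
as well. It follows that $\omega + \epsilon\Sigma$ is nef and $h$-ample whenever
$\epsilon > 0$ and $n\epsilon \leq 1$.

We need two lemmas. The first supplies coverings in which the nodes are sparse.

\begin{Lemma}[$\ch(k) \geq 0$]
\label{lem:cover}
For every $N$ there are a normal projective variety $Z$, a finite surjective morphism
$Z \to \MM$, a family of semistable curves $\CC' \to Z$, and a finite $Z$-morphism
$\pi : \CC' \to \CC_Z$ of some degree $\gamma$, with the following properties.
\begin{enumerate}
\item $\pi$ is \'etale outside the nodes, and $\pi^*\omega = \omega_{\CC'/Z}$.
\item Over a node $xy=a$ of a geometric fiber there are $\gamma/e$ nodes $x'y'=a'$, with
$x = x'^e$, $y = y'^e$ and $a = a'^e$. The integer $e$ depends on the node, and $e \geq N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
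Let $\Pi$ be the fundamental group of a closed oriented surface of genus $g$, and let
$l \neq p$ be a prime. Put $\Pi_0 = \Pi$ and $\Pi_{j+1} = [\Pi_j,\Pi_j]\Pi_j^l$. Since
$\Pi$ is residually a finite $l$-group \cite{Ba}, $\bigcap \Pi_j = 1$. The classes of
non-contractible simple closed curves have infinite order, and they form finitely many
orbits under $\operatorname{Aut}(\Pi)$. Hence, for large $j$, they all have order at least
$N$ in $G = \Pi/\Pi_j$. Note that every surjection $\Pi \to G$ has kernel $\Pi_j$.

Take a normal projective variety $Z_0$, finite and surjective over $\MM$
\cite[Th\'eor\`eme~16.6]{LM}. Its geometric generic curve has a connected \'etale
$G$-covering, as $|G|$ is invertible in $k$. By \cite[Theorem~1.4.1]{AV}, the twisted
stable maps to $\CC_{Z_0} \times BG$ lying over the identity of $\CC_{Z_0}$ form a
Deligne--Mumford stack which is proper and quasi-finite over $Z_0$. Let $Z$ be a normal
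variety, finite and surjective over the closure of the point given by our covering. Over
$Z$ we obtain a connected admissible $G$-covering $\pi$ \cite[\S4.3]{ACV}. It has all the
properties, except possibly $e \geq N$.

Admissible $G$-coverings are unobstructed \cite[Theorem~3.0.2]{ACV}. Thus a fiber of $\pi$
lifts to characteristic zero with the same nodes and indices, and can be smoothed there.
This gives a surjection $\Pi \to G$ under which the vanishing cycle of the given node has
order $e$. The vanishing cycle is not contractible, because the curve is semistable.
Therefore $e \geq N$.
\end{proof}

The second lemma compares an arbitrary model with a semistable one.

\begin{Lemma}[$\ch(k) \geq 0$]
\label{lem:compare}
Let $h : \CC \to T$ be a generically smooth family of semistable curves over a normal
variety, $H$ an $h$-ample $\QQ$-line bundle, and $U \subset T$ a dense open set. Let
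$X' \to T$ be a projective morphism of varieties with $X'_U = \CC_U$. Let $E$ be a vector
bundle of rank $r$ on $X'$, and $L$ a line bundle on $\CC_U$ such that
$c_1(E \otimes L) = r(H + \omega/2)$ in $\Pic(\CC_U)_{\QQ}$. Put
$\delta = \sum \delta_{\Gamma}\Gamma$, where $\Gamma$ runs over the prime divisors outside
$U$ and $\delta_{\Gamma}$ is the sum of the thicknesses of the geometric nodes over the
generic point of $\Gamma$.

Then, after deleting from $T$ a closed subset of codimension at least two that misses $U$,
the bundle $(E \otimes L)|_{\CC_U}$ extends to a $T$-flat coherent sheaf $\EE$ on $\CC$
such that
\[
\Theta(\EE) \preceq \frac{\dis_{X'/T}(E)}{2r} + \frac r2\,\delta .
\]
Here $D_1 \preceq D_2$ means that $D_2 - D_1$ is represented by an effective $\QQ$-divisor
supported outside $U$.
\end{Lemma}

\begin{proof}
It is enough to construct $\EE$ outside some subset of codimension two in $T$, since we can
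then glue it to the given bundle over $U$. So we delete such subsets freely, and assume
that $T$ is smooth. Let $\pi : \widetilde\CC \to \CC$ be the minimal resolution over the
points of codimension one. It is a nodal family with the same $\lambda$ and $\kappa$, and
it has $\delta_{\Gamma}$ geometric nodes over $\Gamma$. The map
$\widetilde\CC \dashrightarrow X'$ is resolved by successive blowing-ups along smooth
centers of codimension two lying over $T \setminus U$. We extend $L$ to the resulting
smooth variety. Then $E \otimes L$ has discriminant divisor $\dis_{X'/T}(E)$.

We descend this bundle step by step, as in \cite[Lemma~6.4]{La3}. Let $\beta$ be one of the
blowing-ups, with center $B$ and exceptional divisor $D$, and let $E_1$ be a bundle of rank
$r$ on its source. After a twist by a power of $\OO(D)$, the coefficient $j$ of $D$ in
$c_1(E_1)$ satisfies $0 \leq j < r$. Put $E_2 = (\beta_*E_1)^{**}$, which we may assume to
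be locally free. Let $m \geq 0$ be the sum of the lengths of $E_2/\beta_*E_1$ and
$R^1\beta_*E_1$ along $B$. Grothendieck--Riemann--Roch gives
$\chern_2(E_2) - m[B] = \beta_*\chern_2(E_1) + (j/2)[B]$. Therefore
\[
\beta_*\Delta(E_1) = \Delta(E_2) + \bigl(2rm + j(r-j)\bigr)[B].
\]
In this way we reach a bundle $\widetilde E$ on $\widetilde\CC$, equal to the pull-back of
$E \otimes L$ over $U$, with $\dis(\widetilde E) \preceq \dis_{X'/T}(E)$.

The class $\xi$ of \eqref{eq:GRR} for $\widetilde E$ is trivial over $U$. So
$\xi = \sum x_iC_i$, where the $C_i$ are the prime divisors over $T \setminus U$. Twisting
$\widetilde E$ by an integral combination of the $C_i$, we arrange that $0 \leq x_i < 1$.
Since the fibers of $\tilde h : \widetilde\CC \to T$ are reduced,
\[
-\tilde h_*(\xi^2) = \sum_{i<j}(x_i-x_j)^2\,\tilde h_*(C_i \cdot C_j) \preceq \delta .
\]
By \eqref{eq:GRR}, $\Theta(\widetilde E)$ satisfies the required inequality. Finally put
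$\EE = \pi_*\widetilde E$. It is torsion free, so we may assume that it is flat over $T$.
The difference $\Theta(\widetilde E) - \Theta(\EE)$ is the divisor of the torsion sheaf
$h_*R^1\pi_*\widetilde E$, which vanishes on $U$. Thus
$\Theta(\EE) \preceq \Theta(\widetilde E)$.
\end{proof}

We are now ready for the main theorem.

\begin{Theorem}[$\ch(k) \geq 0$]
\label{thm:main}
Let $f : X \to Y$ be a surjective projective morphism of quasi-projective varieties, with
$Y$ normal, whose generic fiber is a smooth geometrically connected curve of genus
$g \geq 2$. Let $E$ be a vector bundle of rank $r$ on $X$, and $y \in Y$. Assume that $f$
is flat over $y$, that $X_{\bar y}$ is a semistable curve, and that $E$ is semistable on
every component of its normalization.
\begin{enumerate}
\item $\dis_{X/Y}(E) + c(r)\kappa_{X/Y}$ is weakly positive at $y$.
\item If $X_{\bar y}$ is smooth, then $\dis_{X/Y}(E) + t\kappa_{X/Y}$ is semi-ample at $y$
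for all rational $t > c(r)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The hypotheses hold at a general closed point of the closure of $y$, and the conclusions
there imply those at $y$. So let $y$ be closed. We may twist $E$ by a line bundle. By the
projection formula, we may also replace $Y$ by a finite normal covering, $X$ by the main
component of its base change, and $y$ by its inverse image $S$.

\begin{Claim}
After such replacements, there are an integer $n \geq 0$, an open set $U \supset S$, a
morphism $U \to \MM$ with $X_U = \CC_U$, an $h$-ample $\QQ$-line bundle $H$ on the
universal curve $\CC$, and a line bundle $L$ on $X_U$, such that
$c_1(E \otimes L) = r(H + \omega/2)$ in $\Pic(X_U)_{\QQ}$. In case \textup{(2)} we can take
$n=0$ and $X_U$ smooth over $U$.
\end{Claim}

In case (1), make $\det E$ very ample, and choose a member of $|\det E|$ which meets $X_y$
in finitely many smooth points. Over a neighborhood of $y$, the morphism $f$ is a family of
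semistable curves, and this divisor is finite and flat and misses the nodes. After a finite
covering it is a sum of sections $\sigma_1 + \dots + \sigma_n$. Take $L = \omega$ and
$H = \omega/2 + \Sigma/r$.

In case (2), make $\mu(E_y) > g-1$. The line bundle
$(\det E)^{2g-2} \otimes \omega^{-\deg E_y}$ defines a section of the relative Jacobian
near $y$. Multiplication by $r(2g-2)$ is finite and surjective on the Jacobian. So, after a
finite covering and over a neighborhood of $S$, this line bundle has the form
$L^{-r(2g-2)}$. Take $H = (\mu(E_y)/(2g-2) - 1/2)\,\omega$. This proves the claim.

\medskip
After deleting a subset of codimension two that misses $U$, we have a morphism
$Y \to \overline M$. We use the same letters for classes on $\overline M$ and for their
pull-backs. Let $\delta_Y$ be the part outside $U$ of the pull-back of the divisor of
singular curves in $\MM$. After a further deletion, $\delta_Y$ is $\QQ$-Cartier. In case
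(2) it is the pull-back of the boundary class $\delta$.

The locus of nodes of $\CC$ is finite over $\MM$. So there is an ample class $A_1$ on
$\overline M$ such that $A_1 - \Psi$ is nef on this locus. Put $A_0 = (3g-3+n)A_1$, and
note that a fiber has at most $3g-3+n$ nodes.

Fix an integer $N \geq 1$ and a rational number $\epsilon > 0$ with $n\epsilon \leq 1$. Put
$\kappa_{\epsilon} = h_*((\omega + \epsilon\Sigma)^2)$. Let $Z$, $\CC'$, $\pi$ and $\gamma$
be as in Lemma~\ref{lem:cover}, and polarize $\CC'$ by $\pi^*H$. At a node of index $e$, the
$e$-th power of the line bundle $\Psi$ of $\CC'$ is the pull-back of that of $\CC$. Hence,
for any smooth projective curve $B \to Z$,
\[
\psi(\CC'_B/B) \leq \frac{\gamma}{N^2}\deg A_0|_B .
\]
Thus Theorem~\ref{thm:surface}, with $W = \pi^*(\omega + \epsilon\Sigma)$, shows that
\[
\alpha = \gamma\Bigl(\frac{v(r)}{2}\kappa_{\epsilon} + \frac{r}{8N^2}A_0\Bigr)
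\]
satisfies the assumption of Proposition~\ref{prop:sections} for $\CC' \to Z$.

Let $\nu : T \to Y$ be the normalization of $Y$ in a component of $U \times_{\MM} Z$
dominating $U$. Outside a subset of codimension two that misses $\nu^{-1}(U)$, the variety
$T$ maps to $Z$. Let $X' \subset \CC'_T \times_Y X$ be the closure of the graph of the
morphism $\CC'_{\nu^{-1}(U)} \to X$. We apply Lemma~\ref{lem:compare} to $\CC'_T$, $X'$ and
the pull-backs of $E$ and $L$. A node of thickness $d$ gives $\gamma/e$ nodes of thickness
$d/e$. So we get a flat sheaf $\EE$ on $\CC'_T$ with
\[
\Theta(\EE) \preceq \frac{\dis_{X'/T}(E)}{2r} + \frac{r\gamma}{2N^2}\,\nu^*\delta_Y .
\]
Separable pull-back preserves semistability \cite[Proposition~7.1]{Mo}. Hence $\EE$ is
balanced over $\nu^{-1}(S)$, by Lemma~\ref{lem:balanced}. Let $A'$ be any ample
$\QQ$-divisor on $\overline M$. By Proposition~\ref{prop:sections}, the class
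$\Theta(\EE) + \alpha + \gamma A'/(2r)$ is semi-ample at $\nu^{-1}(S)$. We push forward by
$\nu$, using $\nu_*\dis_{X'/T}(E) = \gamma(\deg\nu)\dis_{X/Y}(E)$, and find that
\begin{equation}
\label{eq:final}
\dis_{X/Y}(E) + c(r)\kappa_{\epsilon}
+ \frac{r^2}{N^2}\Bigl(\delta_Y + \frac{A_0}{4}\Bigr) + A'
\quad\text{is semi-ample at } S.
\end{equation}
Note that $\delta_Y$ and $A_0$ do not depend on $N$, $\epsilon$ or $A'$.

In case (1), let $A$ be an ample $\QQ$-divisor on $Y$. The class $\kappa_{\epsilon}$ is a
polynomial in $\epsilon$ with constant term $\kappa_{X/Y}$. For small $\epsilon$, $1/N$ and
$A'$, the class
\[
A - c(r)(\kappa_{\epsilon} - \kappa_{X/Y})
- \frac{r^2}{N^2}\Bigl(\delta_Y + \frac{A_0}{4}\Bigr) - A'
\]
is therefore ample. Adding it to \eqref{eq:final} proves (1).

In case (2), $\overline M = \overline M_g$ and $\kappa_{\epsilon} = \kappa$, which is ample
\cite[Corollary~5.18]{Mu}. For large $N$ we may take
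$A' = (t - c(r))\kappa - (r^2/N^2)(\delta + A_0/4)$ in \eqref{eq:final}. This proves (2).
\end{proof}

The correction term decreases with each semistable Frobenius pull-back. In the limit we
recover \cite[Corollary~7.4]{Mo} for the fibrations considered here.

\begin{Corollary}[$\ch(k) > 0$]
In Theorem~\textup{\ref{thm:main}}, assume that the $m$-th Frobenius pull-back of $E$ is
semistable on every component of the normalization of $X_{\bar y}$. Then $c(r)$ can be
replaced by $c(r)/p^{2m}$.
\end{Corollary}

\begin{proof}
Pull-back by the absolute Frobenius morphism of $X$ multiplies $\Delta(E)$ by $p^2$.
\end{proof}

\begin{Remark}
\label{rem:Gorenstein}
Theorem~\ref{thm:main}(1) fails if $X_{\bar y}$ is only reduced and Gorenstein. Let $p$ be
odd. Let $Y \to \PP^1$ be the split projective bundle with homogeneous coordinates
$b_0,\dots,b_{2g+2}$ of classes $\zeta + (i-g-1)F$, where $F$ is a fiber. Over $Y$, take
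the $\PP^1$-bundle with coordinates $x$ and $z$ of classes $\xi - F$ and $\xi + F$, and let
$X$ be its double covering $w^2 = \sum_i b_i^2x^iz^{2g+2-i}$. The fibers are stable outside
codimension two. We have $\omega_{X/Y} = \zeta + (g-1)\xi$ and $\xi^2=0$, so that
$\kappa_{X/Y} = 4(g-1)\zeta$. Let $y$ be a general point of the locus
$b_0 = \dots = b_{g+1} = 0$. Then $X_y$ is reduced and Gorenstein. For $\epsilon < 1$,
every monomial section of a multiple of $\zeta + \epsilon F$ involves one of
$b_0,\dots,b_{g+1}$, and so vanishes at $y$. Hence $\kappa_{X/Y}$ is not weakly positive at
$y$, and the trivial bundle of rank $r \geq 2$ is a counterexample.
\end{Remark}

\appendix
\section{Construction of extremal bundles}

Here $p>0$. The building blocks are Frobenius direct images and dormant opers, both of
which are well known \cite{MP}, \cite{JP}.

Let $X \to Y$ be a smooth family of curves of genus $g \geq 2$ over a smooth projective
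curve. We allow finite base changes of $Y$ without further mention. Thus we may choose a
line bundle $L$ with $L^2 \simeq \omega_{X/Y}$. Let $X_n$ and $L_n$ be the base changes of
$X$ and $L$ by the $n$-th Frobenius morphism of $Y$. Let $\phi : X_n \to X_{n+1}$ and
$\phi_n : X \to X_n$ be the relative Frobenius morphisms. Then $\phi_n^*L_n = L^{p^n}$.

For a vector bundle $Q$ on $X_n$, the powers of the ideal of the diagonal give a filtration
$\phi^*\phi_*Q = J^0 \supset \dots \supset J^p = 0$ with
$J^i/J^{i+1} = Q \otimes L_n^{2i}$. The canonical connection induces isomorphisms
$J^i/J^{i+1} \to (J^{i-1}/J^i) \otimes L_n^2$ for $0<i<p$ (see \cite[\S3.1]{JP}).

\begin{Lemma}
\label{lem:oper}
For $1 \leq b < p$ there is a vector bundle $P_b$ of rank $b$ on $X_{n+1}$, semistable on
every fiber, such that $\phi^*P_b$ has an increasing filtration with successive quotients
$L_n^{b-1}, L_n^{b-3}, \dots, L_n^{1-b}$.
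\end{Lemma}

\begin{proof}
We may assume $b>1$. Put $Q = L_n^{1-b}$. By \cite[Proposition~2.3.2]{JP}, the restriction
of $\phi_*Q$ to the geometric generic fiber has a subsheaf of rank $b$ and degree $0$.
Since the Quot scheme is proper, it extends to a subsheaf $P_b \subset \phi_*Q$ with flat
quotient. Then $P_b$ is locally free.

On a fiber, let $P' \subset P_b$ have rank $s$. The subsheaf $\phi^*P'$ is stable under the
connection. If it met $J^s$, a non-zero element of the intersection and its first $s$
derivatives would be linearly independent. Thus $\phi^*P'$ embeds in $J^0/J^s$, which has
degree $s(s-b)(g-1) \leq 0$. This proves semistability. For $P' = P_b$ it shows that
$\phi^*P_b \to J^0/J^b$ is an isomorphism on every fiber.
\end{proof}

\begin{Proposition}
\label{prop:extremal}
For $r \leq p^n$ there is a vector bundle $E$ of rank $r$ on $X_n$, semistable on every
fiber, such that $\phi_n^*E$ has an increasing filtration with successive quotients
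$L^{e_1},\dots,L^{e_r}$, where
\[
p^n > e_1 \geq \dots \geq e_r > -p^n, \qquad \sum_j e_j = 0, \qquad
\sum_j e_j^2 = 4p^{2n}v(r).
\]
In particular, $c_1(E) \equiv 0$ and $\Delta(E) = -c(r)\,\omega_{X_n/Y}^2$.
\end{Proposition}

\begin{proof}
The case $n=0$ is trivial. Let $r = pa+b \leq p^{n+1}$ with $0 \leq b < p$, and let $E'$ be
the bundle of rank $a$ on $X_n$ given by induction, with exponents $e'_j$. Put
\[
E = \phi_*(E' \otimes L_n^{1-p}) \oplus P_b,
\]
where $P_0=0$. The first summand is semistable on every fiber by \cite[Theorem~1.1]{MP}.
The exponents of the two summands are
\[
e'_j + p^n(p-1-2i) \quad (0 \leq i < p), \qquad p^n(b-1-2i) \quad (0 \leq i < b).
\]
Each list has sum zero, so $E$ is semistable of degree $0$ on every fiber. Each list occurs
in decreasing order, because $|e'_j| < p^n$, and we merge the two filtrations. By
Lemma~\ref{lem:v}(1), the sum of the squares of the exponents is
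\[
4p^{2n+2}\bigl(v(a)/p + a\,u(p) + u(b)\bigr) = 4p^{2n+2}v(r).
\]
This completes the induction.

For the last assertion, note that $\phi_n$ has degree $p^n$. Hence
\[
p^n\Delta(E) = -r\sum_j e_j^2\,c_1(L)^2 = -p^{2n}c(r)\,\omega_{X/Y}^2,
\]
while $\omega_{X_n/Y}^2 = p^n\omega_{X/Y}^2$.
\end{proof}

This proves Theorem~\ref{intro:B}. On a fiber, the Harder--Narasimhan slopes of
$\phi_n^*E$ are the numbers $(g-1)e_j$. Taking a constant family, we get the case of
equality in Theorem~\ref{intro:C}.

\end{document}
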